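# A short proof of the Chen–Zhang stability theorem for three-dimensional stratified Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved that stratified Couette flow on $\mathbb T\times\mathbb R^2$, with viscosity and thermal diffusivity comparable to $\nu$, is stable under perturbations of size $\nu^{2/3}|\ln\nu|^{-2-2a_0}$. We give a short, self-contained proof. We take time norms at each fixed frequency. All interactions involving a nonzero mode then reduce to one elementary inequality and Young's convolution inequality. The proof uses no ghost multipliers, commutator estimates or nonlinear normal form. It allows data of size $\nu^{2/3}/\ln(e/\nu)$, and it removes the logarithmic and $\nu^{-1/6}$ losses from the Sobolev bounds.

## 1. Introduction

Perturbations of the Couette flow $(y,0,0)$, with a stable linear stratification in $y$, satisfy

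$$
\begin{aligned}
&\partial_tu+y\partial_xu+u^2e_1+\beta\theta e_2+\nabla\varpi-\kappa\Delta u=-u\cdot\nabla u,\qquad \nabla\cdot u=0,\\
&\partial_t\theta+y\partial_x\theta-\beta u^2-\mu\Delta\theta=-u\cdot\nabla\theta
\end{aligned}\tag{1.1}
$$

on $\mathbb T\times\mathbb R^2$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Superscripts on vectors denote components. The profile

$$\Phi(t,x,y,z)=(U,\Theta)(t,x,y,z)=(u,\theta)(t,x+ty,y,z)$$

solves the same system with $y\partial_x$ removed and $\nabla$ replaced by $\nabla_L=(\partial_x,\partial_y-t\partial_x,\partial_z)$. We write $f_0$ for the mean of $f$ in $x$, and set

$$f_{\neq}=f-f_0,\qquad \nu=\min\{\kappa,\mu\},\qquad L=\ln(e/\nu),\qquad \|f\|_{\mathcal H}=\|\langle\nabla_{x,z}\rangle f\|_{H^{s+1}}.$$

**Theorem.** *Let $\beta>0$, $s\ge4$ and $C_1\ge1$. There is $\epsilon_0=\epsilon_0(\beta,s,C_1)>0$ with the following property. Suppose that $0<\kappa,\mu\le1$, $C_1^{-1}\mu\le\kappa\le C_1\mu$, $\nabla\cdot u_{in}=0$, and*

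$$\epsilon:=\|(u_{in},\theta_{in})\|_{\mathcal H}+\|\langle\partial_z\rangle(u_{in},\theta_{in})_0\|_{W^{s,1}}\le\epsilon_0\,\nu^{2/3}L^{-1}.$$

*Then (1.1) has a unique global solution with $\Phi\in C([0,\infty);\mathcal H)$. With*

$$\Psi=\big(\partial_x\nabla_{x,z}U^1,\ \nabla_{x,z}\nabla_LU^2,\ \nabla_{x,z}^2U^3,\ \nabla_{x,z}^2\Theta\big)_{\neq},$$

*it satisfies*

$$\|e^{\nu^{1/3}t}\Psi\|_{L^\infty H^s}+\nu^{1/6}\|\Psi\|_{L^2H^s}+\|\partial_x\nabla_{x,z}U^2_{\neq}\|_{L^2H^s}\lesssim\epsilon,\tag{1.2}$$

$$\|U_0^1\|_{L^\infty H^{s+1}}+\|\langle\partial_z\rangle(U_0^2,U_0^3,\Theta_0)\|_{L^\infty H^{s+1}}\lesssim\epsilon,\tag{1.3}$$

*and, for every $\delta>0$,*

$$\nu^{\frac1{12}+\delta}\|\langle\partial_z\rangle(U_0^2,\Theta_0)\|_{L^2W^{s-2,\infty}}+\nu^{\delta}\|\langle\partial_z\rangle U_0^3\|_{L^2W^{s-1,\infty}}\lesssim_\delta\epsilon.\tag{1.4}$$

### Previous results

For unstratified Couette flow on $\mathbb T\times\mathbb R\times\mathbb T$, Bedrossian, Germain and Masmoudi [1] proved stability for Sobolev data of size $\nu^{3/2}$. Wei and Zhang [9] improved this to $\nu$. With stratification and $\beta>1/2$, Coti Zelati, Del Zotto and Widmayer [4] reached $\nu^{11/12}$, under a vanishing condition on the $(x,z)$-averages of the data.

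Li, Sun, Wang, Wei and Zhang [8] obtained $\nu^{2/3+}$ for rotating Couette flow on $\mathbb T\times\mathbb R^2$. Huang, Luo, Sun, Wu and Xu [6] obtained $\nu^{2/3}L^{-1-a_0}$ for a different system, with rotation and with stratification in $z$.

For (1.1) on $\mathbb T\times\mathbb R^2$, the best result is Theorem 1.1 of Chen and Zhang [3], and theirs is the only proof I know. The theorem above contains their result and improves it in three ways:

- They assume $\epsilon\le\epsilon_0\nu^{2/3}L^{-2-2a_0}$ with $a_0>0$.
- Their bounds for $U^1_{\neq}$ and $U^3_{\neq}$ in (1.2) lose a factor $L^{1+a_0}$.
- They bound $\langle\partial_z\rangle U_0^1$ in $H^s$ by $\epsilon$, but $U_0^1$ in $H^{s+1}$ only by $\nu^{-1/6}\epsilon$.

Here I read $|\ln\nu|$ in [3] as $L$. The two are comparable for $\nu\le1/2$, and the literal statement degenerates at $\nu=1$. The space printed as $W^{s-1}$ in that theorem is $W^{s-1,\infty}$, as in [3, Proposition 3.1].

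### What is new in the proof

The proof in [3] uses four time-dependent multipliers and five bootstrap norms. It estimates the nonlinear and pressure terms component by component. It also needs a normal form for $U_0^1$ and oscillatory integrals with a viscosity-dependent phase. We replace these steps as follows.

1. **Time norms come first.** The linear estimate becomes an ODE estimate (Lemma 1). The echo interaction, treated in [3, 8] by a multiplier motivated by [7], becomes the scalar integral (4.4).
2. **One weight serves all components and all modes.** It is the running minimum of the length of the sheared frequency. The triangle inequality then controls every interaction involving a nonzero mode (Lemma 2).
3. **Unequal diffusivities are a harmless error.** A $2\times2$ matrix identity reduces the Strichartz estimates to the case $\kappa=\mu$ (Lemma 4).
4. **No normal form is needed.** Multiplication by $(U_0^2,U_0^3)$ has operator norm on $H^s$ of size $\nu^{-1/6}\epsilon$ in $L^2_t$, just as for a nonzero mode (Proposition 5).

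Several ingredients come from earlier work. Taking the time norm first is in the spirit of Chemin and Lerner [2]. Our weight is an untruncated relative of the stretching multiplier of [1]; the running minimum also appears in a formula in [6, Lemma 3.1]. The symmetrization of $(U^2,\Theta)$ and the unknown $U_0^1+\Theta_0/\beta$ are used in [3]. Linearized potential vorticity is classical, and Yao [10] used it for another orientation of the stratification. The $t^{-1/2}$ decay of two-dimensional internal waves is due to Elgindi and Widmayer [5]. The better dispersion of $U_0^3$ and of $y$-derivatives, and its use in the transport term, come from [8].

No result of these papers is used below. We use only textbook facts: the Young, Bernstein and Sobolev product inequalities, van der Corput's lemma, the $TT^*$ argument, and local existence for semilinear parabolic systems.

Implicit constants may depend on $\beta,s,C_1$, and on $\delta$ where it appears. They never depend on $\nu$ or $T$. Time norms are over $[0,T]$ unless stated otherwise, and $\Phi\in C([0,T];\mathcal H)$ is a solution.

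## 2. The norm

Let $\xi=(k,\eta,l)\in\mathbb Z\times\mathbb R^2$. Integrals in $\xi$ include the sum over $k$. Put

$$\xi(t)=(k,\eta-kt,l),\qquad p=|\xi(t)|^2,\qquad q=k^2+l^2,\qquad \rho=\langle\xi(t)\rangle.$$

Eliminating the pressure with $\xi(t)\cdot\hat U=0$, the linearized system becomes

$$
\begin{aligned}
\partial_t\hat U&=-\hat U^2e_1-\beta\hat\Theta e_2+\frac{2k\hat U^2+\beta(\eta-kt)\hat\Theta}{p}\,\xi(t)-\kappa p\hat U,\\
\partial_t\hat\Theta&=\beta\hat U^2-\mu p\hat\Theta.
\end{aligned}\tag{2.1}
$$

This flow preserves the constraint $\xi(t)\cdot\hat U=0$. The full system is (2.1) with forcing $-\mathbb P_t\hat N$, where

$$N=U\cdot\nabla_L\Phi=\nabla_L\cdot(U\otimes\Phi).$$

The matrix $\mathbb P_t$ projects the velocity part orthogonally onto $\xi(t)^\perp$ and fixes the temperature.

For $X=(X^1,X')\in\mathbb C\times\mathbb C^3$, define

$$|X|_*^2=\langle k\rangle^2|X^1|^2+\langle k,l\rangle^2|X'|^2.$$

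Thus $\Phi'=(U^2,U^3,\Theta)$, and $|\hat\Phi|_*$ is the modulus of the Fourier transform of $(\Phi,\partial_x\Phi,\partial_z\Phi')$. Our main weight and unknown are

$$b(t,\xi)=\min_{0\le\tau\le t}\langle\xi(\tau)\rangle,\qquad F=b\,|\hat\Phi|_*.$$

We have $\langle k,l\rangle\le b\le\min\{\rho,\langle\xi\rangle\}$, and $b=\rho=\langle\xi\rangle$ if $k=0$. Incompressibility gives $\rho|\hat U^2|\lesssim|\hat\Phi|_*$. Hence

$$\langle k,l\rangle\big(|\hat\Phi|_*+\rho|\hat U^2|\big)\lesssim F.\tag{2.2}$$

For $k\ne0$ we also have

$$\rho\ge|k|\langle t-\eta/k\rangle,\qquad\text{so}\qquad\|k/\rho\|_{L^2_t}\le\sqrt\pi.\tag{2.3}$$

Let $\gamma=\nu^{1/3}\mathbf 1_{k\neq0}$, $d=\nu p+\gamma$ and $w=e^{\gamma t}\langle\xi\rangle^s$. The first bootstrap quantity is

$$E=\|A\|_{L^2_\xi},\qquad A(\xi)=\|wF\|_{L^\infty_t}+\|d^{1/2}wF\|_{L^2_t}.$$

For the zero mode, write $v=(v^2,v^3)=(U_0^2,U_0^3)$ and $\phi=\Phi_0'=(v,\Theta_0)$. On functions independent of $x$, $\nabla$ means $(\partial_y,\partial_z)$. In particular $\nabla\cdot v=0$. Plancherel's theorem, (2.2) and (2.3) give

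$$\text{the left sides of (1.2) and (1.3) are}\ \lesssim E,\qquad \nu^{1/2}\|\nabla\langle\partial_z\rangle\phi\|_{L^2H^{s+1}}\lesssim E.\tag{2.4}$$

The second bootstrap quantity measures the self-interaction of the zero mode:

$$Q=\nu^{-1/2}\Big(\|\langle\partial_z\rangle(v\otimes\phi)\|_{L^2H^{s+1}}+\|vU_0^1\|_{L^2L^2}+\|v\cdot\nabla U_0^1\|_{L^2H^s}\Big).$$

## 3. The estimate at one frequency

**Lemma 1.** *Fix $\xi\ne0$. If $wb|\hat N|_*\le r_1+d^{1/2}r_2$ with $r_1,r_2\ge0$, then*

$$A(\xi)\lesssim\langle\xi\rangle^{s+1}|\hat\Phi_{in}|_*+\|r_1\|_{L^1_t}+\|r_2\|_{L^2_t}.$$

*Proof.* We first show that divergence-free solutions of the unforced system (2.1) satisfy

$$F(t)\lesssim e^{-\frac\nu2\int_\tau^tp}\,F(\tau),\qquad0\le\tau\le t.\tag{3.1}$$

We drop the hats. Note that $|\kappa-\mu|\le C_1\nu$.

Suppose that $k\ne0$. Set

$$g=p^{1/2}U^2,\qquad f=q^{1/2}\Theta,\qquad h=kq^{-1/2}\big(lU^1-kU^3+l\Theta/\beta\big).$$

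The last variable is a multiple of the linearized potential vorticity. Since $\dot p=-2k(\eta-kt)$, system (2.1) gives

$$
\begin{aligned}
\dot g&=-\frac{\dot p}{2p}g-\beta\sqrt{q/p}\,f-\kappa pg,\\
\dot f&=\beta\sqrt{q/p}\,g-\mu pf,\\
\dot h&=-\kappa ph+\frac{\kappa-\mu}{\beta}\,\frac{kl}{q}\,pf.
\end{aligned}
$$

Let $\mathcal E=|g|^2+|f|^2+c_0|h|^2$, with $c_0=c_0(\beta,C_1)>0$ small. The bound $\mathcal E\lesssim|\Phi|_*^2$ follows from $\rho|U^2|\lesssim|\Phi|_*$. The reverse bound follows from

$$qU^3=-l(\eta-kt)U^2-k(lU^1-kU^3),\qquad kU^1=-(\eta-kt)U^2-lU^3.$$

In $\dot{\mathcal E}$, the terms containing $\sqrt{q/p}$ cancel. The term coupling $f$ and $h$ is at most $Cc_0\nu p|f||h|\le\nu p\mathcal E$. Therefore

$$\dot{\mathcal E}\le\big(\max\{-\dot p/p,0\}-\nu p\big)\mathcal E.$$

Because $p$ is convex in $t$, the function $m=\min_{[0,t]}p$ satisfies $\dot m/m=\min\{\dot p/p,0\}$. Thus $\frac{d}{dt}(m\mathcal E)\le-\nu p\,m\mathcal E$. Since $m\le b^2\le2m$, this proves (3.1).

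If $k=0$, then $b$ is constant and $\frac d{dt}|\Phi'|^2\le-2\nu p|\Phi'|^2$. Now $h=U^1+\Theta/\beta$ solves

$$\dot h=-\kappa ph+\beta^{-1}(\kappa-\mu)p\Theta.$$

So $\mathcal E=\langle l\rangle^2|\Phi'|^2+c_0|h|^2\approx|\Phi|_*^2$ satisfies $\dot{\mathcal E}\le-\nu p\mathcal E$, and (3.1) follows again.

For $k\ne0$,

$$\frac\nu4\int_\tau^tp\ge\frac{\nu(t-\tau)^3}{48}\ge\frac54\nu^{1/3}(t-\tau)-C.$$

Hence, for every $k$, (3.1) implies $(wF)(t)\lesssim e^{-\frac14\int_\tau^td}(wF)(\tau)$.

We return to the forced system. The projection is bounded for $|\cdot|_*$, because

$$|X-\mathbb P_tX|_*\le\langle k,l\rangle\Big(\frac{|k|}{|\xi(t)|}|X^1|+|X^2|+|X^3|\Big)\lesssim|X|_*.$$

Duhamel's formula therefore gives $wF\lesssim Y$, where

$$\dot Y+\tfrac14d\,Y=r_1+d^{1/2}r_2,\qquad Y(0)=\langle\xi\rangle^{s+1}|\hat\Phi_{in}|_*.$$

Multiplying by $Y$ yields $Y\dot Y+\frac18d\,Y^2\le r_1Y+2r_2^2$. Integration in time proves the lemma. ∎

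## 4. Interactions involving a nonzero mode

Write $\xi=\xi_1+\xi_2$. On $b,\rho,w,F,A$, a subscript $i$ means evaluation at $\xi_i=(k_i,\eta_i,l_i)$. Apply the Leibniz rule to $(N,\partial_xN,\partial_zN')$ and then use (2.2):

$$
\begin{aligned}
|\hat N(\xi)|_*&\lesssim\int\langle k_1,l_1\rangle\Big(|\hat U(\xi_1)|\langle k_2,l_2\rangle+|\hat U^2(\xi_1)|\rho_2\Big)|\hat\Phi(\xi_2)|_*\,d\xi_1\\
&\lesssim\int\Big(1+\frac{\rho_2}{\rho_1b_2}\Big)F_1F_2\,d\xi_1.
\end{aligned}\tag{4.1}
$$

Split $N=v\cdot\nabla\Phi_0+\widetilde N$. The term $\widetilde N$ obeys (4.1) with the integral restricted to $(k_1,k_2)\ne(0,0)$.

**Lemma 2.** *Let $(k_1,k_2)\ne(0,0)$ and $n=\min\{\langle\xi_1\rangle,\langle\xi_2\rangle\}$. Then*

$$b\Big(1+\frac{\rho_2}{\rho_1b_2}\Big)\lesssim n^2\Big[\,|\xi(t)|+\mathbf 1_{k_1k_2\ne0}\Big(1+\frac{\langle t\rangle^2}{\rho_1}\Big)\Big].$$

*Proof.* If $k=0$, then $k_1k_2\ne0$. So in all cases

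$$b\le\rho\lesssim|\xi(t)|+\mathbf 1_{k_1k_2\neq0}.$$

It remains to bound $I=b\rho_2/(\rho_1b_2)$.

If $\rho_2\le2\rho_1$, or if $k_2=0$ (so that $b_2=\rho_2$), then $I\le2\rho$. We may therefore assume $\rho_2>2\rho_1$ and $k_2\ne0$. In particular $\rho\approx\rho_2$.

Choose $\tau\in[0,t]$ with $b_2=\langle\xi_2(\tau)\rangle$. The triangle inequality and the convexity of $\tau\mapsto|\xi_1(\tau)|$ give

$$b\le b_2+|\xi_1(\tau)|\le b_2+|\xi_1|+\rho_1.$$

If $k_1=0$, then $|\xi_1|\le\rho_1$. If $|\xi_1|\le|\xi_2|$, then $|\xi_1|\le n$. In either case $b\le3n\rho_1b_2$, and so $I\lesssim n\rho$.

In the remaining case, $k_1k_2\ne0$ and $n=\langle\xi_2\rangle$. Then $I\lesssim\rho_2^2/\rho_1\lesssim n^2\langle t\rangle^2/\rho_1$. ∎

Let $H=(U_{\neq}\cdot\nabla_L\Phi'_{\neq})_0$ be the force exerted on $\phi$ by the nonzero modes.

**Proposition 3.** *We have*

$$E\lesssim\epsilon+Q+L\nu^{-2/3}E^2,\tag{4.2}$$

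$$\|\langle\partial_z\rangle H\|_{L^1H^s}\lesssim\nu^{-1/2}E^2.\tag{4.3}$$

*Proof.* We have $wn^2\lesssim n^{2-s}w_1w_2$. When $k_1k_2\ne0$, this holds with an extra factor $e^{-\nu^{1/3}t}$ on the right. Also $|\xi(t)|\le\nu^{-1/2}d^{1/2}$. By (4.1) and Lemma 2, the term $\widetilde N$ satisfies the hypothesis of Lemma 1 with

$$
\begin{aligned}
r_1&=C\int_{k_1k_2\ne0}n^{2-s}e^{-\nu^{1/3}t}\Big(1+\frac{\langle t\rangle^2}{\rho_1}\Big)\,w_1F_1\,w_2F_2\,d\xi_1,\\
r_2&=C\nu^{-1/2}\int_{(k_1,k_2)\ne(0,0)}n^{2-s}\,w_1F_1\,w_2F_2\,d\xi_1.
\end{aligned}
$$

In $r_2$, at least one factor has $k_i\ne0$, and its $L^2_t$ norm is at most $\nu^{-1/6}A_i$. We put the other factor in $L^\infty_t$.

In $r_1$, we put both factors in $L^\infty_t$. By (2.3),

$$\int_0^\infty e^{-\nu^{1/3}t}\Big(1+\frac{\langle t\rangle^2}{\rho_1}\Big)dt\lesssim\nu^{-1/3}+\nu^{-2/3}\int_0^\infty\frac{e^{-\nu^{1/3}t/2}}{\langle t-\eta_1/k_1\rangle}\,dt\lesssim L\nu^{-2/3}.\tag{4.4}$$

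For the last step, split the integral at $|t-\eta_1/k_1|=\nu^{-1/3}$. This is the only source of the factor $L$ in the theorem. We obtain

$$\|r_1\|_{L^1_t}+\|r_2\|_{L^2_t}\lesssim L\nu^{-2/3}\,\big(\langle\xi\rangle^{2-s}A\big)*A.$$

Since $s-2>3/2$, we have $\|\langle\xi\rangle^{2-s}A\|_{L^1_\xi}\lesssim E$. By Young's inequality, the $L^2_\xi$ norm of the right side is $\lesssim L\nu^{-2/3}E^2$.

The term $v\cdot\nabla\Phi_0=\nabla\cdot(v\otimes\Phi_0)$ has $k=0$. It adds to $r_2$ the quantity

$$\nu^{-1/2}|\xi|^{-1}\langle\xi\rangle^{s+1}\,|\widehat{v\cdot\nabla\Phi_0}|_*,$$

whose $L^2_{t,\xi}$ norm is $\lesssim Q$. To see this, use the divergence form everywhere except for the first component at $|\xi|\ge1$. Lemma 1 now gives (4.2).

For (4.3), let $G=\mathbf 1_{k\ne0}wF$. By (4.1), the algebra property of $H^s$ and (2.3),

$$\|\langle\partial_z\rangle H\|_{L^1H^s}\lesssim\|G\|_{L^2_{t,\xi}}^2+\|G/\rho\|_{L^2_{t,\xi}}\|\rho G\|_{L^2_{t,\xi}}\lesssim(\nu^{-1/3}+\nu^{-1/2})E^2.\qquad∎$$

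## 5. Strichartz estimates

It remains to bound $Q$. In Sections 5 and 6, all functions live on $\mathbb R^2$, and $\xi=(\eta,l)=|\xi|(\cos\vartheta,\sin\vartheta)$. Let $f=\sum_{R\in2^{\mathbb Z}}f_R$ be a Littlewood–Paley decomposition, with $\hat f_R$ supported in $R/2\le|\xi|\le2R$.

Since $\hat v$ is parallel to $(\sin\vartheta,-\cos\vartheta)$, the equation for $\phi$ reads

$$\phi(t)=S(t)\phi_{in}-\int_0^tS(t-\tau)\big[H+\partial_y(v^2\phi)+\partial_z(v^3\phi)\big](\tau)\,d\tau.\tag{5.1}$$

Here $S(t)$, which includes the Leray projection, has symbol $\Pi^\top e^{t\mathsf M}\Pi$, where

$$\Pi=\begin{pmatrix}\sin\vartheta&-\cos\vartheta&0\\0&0&1\end{pmatrix},\qquad\mathsf M=\begin{pmatrix}-\kappa|\xi|^2&-\beta\sin\vartheta\\\beta\sin\vartheta&-\mu|\xi|^2\end{pmatrix}.$$

We write $(Sf)^3$ for the component corresponding to $v^3$. Its symbol contains the factor $\cos\vartheta$.

**Lemma 4.** *Let $\hat f$ be supported in $R/2\le|\xi|\le2R$, and let $0<\delta\le1/4$. Put $\lambda=\nu R^2$ and $\|g\|_\lambda=\|e^{\lambda t/40}g\|_{L^2(0,\infty;L^\infty)}$. Then*

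$$
\begin{aligned}
\text{(i)}\quad&\|Sf\|_\lambda\lesssim R\lambda^{-1/4}\|f\|_{L^2},\\
\text{(ii)}\quad&\|(Sf)^3\|_\lambda+R^{-1}\|S\partial_yf\|_\lambda\lesssim R\lambda^{-\delta}\|f\|_{L^2},\\
\text{(iii)}\quad&\|Sf\|_\lambda\lesssim R^2\lambda^{-\delta}\|f\|_{L^1}.
\end{aligned}
$$

*Proof.* **Reduction to equal diffusivities.** Set

$$\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad\mathsf K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\bar\nu=\frac{\kappa+\mu}2,\quad\zeta=\frac{\mu-\kappa}2|\xi|^2.$$

Then $\mathsf M=\mathsf M_0+\zeta\mathsf K$, where $\mathsf M_0=-\bar\nu|\xi|^2\mathsf I+\beta\sin\vartheta\,\mathsf J$. Both $e^{t\mathsf M}$ and $e^{t\mathsf M_0}$ have norm at most $e^{-\nu|\xi|^2t}$.

Since $\mathsf J^2=-\mathsf I$ and $\mathsf{JK}=-\mathsf{KJ}$, the matrix $\mathsf B=\zeta\mathsf{JK}/(2\beta\sin\vartheta)$ satisfies

$$\mathsf M(\mathsf I+\mathsf B)-(\mathsf I+\mathsf B)\mathsf M_0=\zeta\mathsf{KB}.$$

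Integrating the $\tau$-derivative of $e^{(t-\tau)\mathsf M}(\mathsf I+\mathsf B)e^{\tau\mathsf M_0}$ over $[0,t]$ gives

$$|e^{t\mathsf M}-e^{t\mathsf M_0}|\le|\mathsf B|\,(2+t|\zeta|)\,e^{-\nu|\xi|^2t}.$$

Together with the trivial bound, this shows that on the support of $\hat f$,

$$|e^{t\mathsf M}-e^{t\mathsf M_0}|\lesssim\min\{1,\lambda/|\sin\vartheta|\}\,e^{-\lambda t/8}.$$

The $L^2_\xi$ norm of this minimum over the annulus is $\lesssim R\min\{1,\lambda^{1/2}\}$. Let $S_0$ have symbol $\Pi^\top e^{t\mathsf M_0}\Pi$. By Cauchy–Schwarz in $\xi$,

$$\|(S-S_0)f\|_\lambda\lesssim R\min\{\lambda^{-1/2},1\}\|f\|_{L^2}.$$

Since $\|f\|_{L^2}\lesssim R\|f\|_{L^1}$, the difference $S-S_0$ satisfies (i)–(iii).

**The kernel.** The entries of the symbol of $S_0$ are finite sums of terms $a(\vartheta)e^{\pm i\beta t\sin\vartheta-\bar\nu|\xi|^2t}$, where $a$ is a trigonometric polynomial. In both cases of (ii), $a$ contains the factor $\cos\vartheta$; for the second, write $\partial_y=i\cos\vartheta\,|\nabla|$.

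Let $\chi\in C_c^\infty((1/4,4))$, $\sigma\ge0$, $\tau\in\mathbb R$ and $\mathbf x\in\mathbb R^2$. We claim that

$$\Big|\int e^{i\mathbf x\cdot\xi+i\tau\sin\vartheta-\sigma|\xi|^2/R^2}a(\vartheta)\chi(|\xi|/R)\,d\xi\Big|\lesssim R^2e^{-\sigma/20}\langle\tau\rangle^{-1/2},\tag{5.2}$$

with $\langle\tau\rangle^{-1}$ in place of $\langle\tau\rangle^{-1/2}$ if $a$ contains the factor $\cos\vartheta$.

Let $\vartheta_0$ be the polar angle of $\mathbf x$. The integral equals

$$R^2\int_0^{2\pi}e^{i\tau\sin\vartheta}a(\vartheta)\,\Gamma\big(R|\mathbf x|\cos(\vartheta-\vartheta_0)\big)\,d\vartheta,\qquad\Gamma(\omega)=\int e^{i\omega r-\sigma r^2}\chi(r)\,r\,dr.$$

Two integrations by parts in $r$ give $|\Gamma(\omega)|+|\Gamma'(\omega)|\lesssim e^{-\sigma/20}\langle\omega\rangle^{-2}$. The cosine has two monotone arcs on the circle. So the factor $\Gamma(\cdots)$ has supremum and total variation in $\vartheta$ of size $O(e^{-\sigma/20})$, uniformly in $R|\mathbf x|$.

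By van der Corput's lemma, $e^{i\tau\sin\vartheta}$ has a primitive on $[0,2\pi]$ of size $O(\langle\tau\rangle^{-1/2})$. By direct integration, $\cos\vartheta\,e^{i\tau\sin\vartheta}$ has one of size $O(\langle\tau\rangle^{-1})$. One integration by parts in $\vartheta$ proves the claim.

**Conclusion.** Take $\chi$ real and equal to $1$ on $[1/2,2]$. Let $\mathcal T(t)$ have symbol

$$e^{\lambda t/40}\,a(\vartheta)\,e^{\pm i\beta t\sin\vartheta-\bar\nu|\xi|^2t}\chi(|\xi|/R).$$

By (5.2), $\|\mathcal T(t)\|_{L^1\to L^\infty}\lesssim R^2e^{-\lambda t/40}t^{\delta-1/2}$. Taking the $L^2_t$ norm gives (iii).

Applying (5.2) with $|a|^2$ and $\chi^2$ gives, for $t,t'\ge0$,

$$\|\mathcal T(t)\mathcal T(t')^*\|_{L^1\to L^\infty}\lesssim R^2e^{-\lambda|t-t'|/40}|t-t'|^{2\alpha-1}.$$

Here $\alpha=1/4$ in general, and we may take $\alpha=\delta$ if $a$ contains $\cos\vartheta$. As a function of $t-t'$, the right side has integral $O(R^2\lambda^{-2\alpha})$. Young's inequality in time and the $TT^*$ argument give (i) and (ii). ∎

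The exponential weight in Lemma 4 also gives estimates for forcing terms. Suppose that a family $V(t)$ satisfies $\|Vf\|_\lambda\le M\|f\|_{L^2}$ for all $f$ as in the lemma. Then

$$\Big\|\int_0^tV(t-\tau)h_R(\tau)\,d\tau\Big\|_{L^2L^\infty}\lesssim M\min\big\{\|h_R\|_{L^1L^2},\ \lambda^{-1/2}\|h_R\|_{L^2L^2}\big\}.\tag{5.3}$$

The first bound is Minkowski's inequality. For the second, Cauchy–Schwarz bounds the squared $L^\infty$ norm at time $t$ by

$$\frac{20}\lambda\int_0^te^{\lambda(t-\tau)/20}\|V(t-\tau)h_R(\tau)\|_{L^\infty}^2\,d\tau,$$

and we integrate in $t$.

## 6. The self-interaction of the zero mode

For $r\ge0$ and $f\in L^2$, let $\|f\|_{B^r}=\sum_R\langle R\rangle^r\|f_R\|_{L^\infty}$. This norm controls $\|f\|_{W^{r,\infty}}$, and

$$\|fg\|_{H^r}\lesssim\|f\|_{B^r}\|g\|_{H^r}.\tag{6.1}$$

Indeed, multiplication by $f_R$ has norm $O(\langle R\rangle^r\|f_R\|_{L^\infty})$ on $H^r$. This follows from the Leibniz rule and Bernstein's inequality for integer $r$, and by interpolation otherwise.

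**Proposition 5.** *Suppose that $\epsilon\le\nu^{2/3}$, $E\le K\epsilon$ and $Q\le\epsilon$. Then (1.4) holds on $[0,T]$, and*

$$Q\lesssim\nu^{-2/3}\epsilon^2.$$

*The constants may depend on $K$.*

*Proof.* We may assume $0<\delta\le1/36$. Let $\Lambda$ be any of the operators $1,\partial_z,\langle\partial_z\rangle$. The hypotheses and (4.3) give

$$\|\Lambda\phi_{in}\|_{H^{s+1}}+\nu^{-1/2}\|\Lambda(v\otimes\phi)\|_{L^2H^{s+1}}\lesssim\epsilon,\qquad\|\Lambda H\|_{L^1H^s}\lesssim\nu^{1/6}\epsilon.\tag{6.2}$$

We also have

$$\|\Lambda\phi_{in,R}\|_{L^1}\lesssim\langle R\rangle^{\delta-s}\epsilon.\tag{6.3}$$

For $\Lambda=\langle\partial_z\rangle$, this follows from the $W^{s,1}$ assumption. For the other two choices, cut off $\langle l\rangle^{-1}$ and $l\langle l\rangle^{-1}$ smoothly to $|l|\lesssim\langle R\rangle$. Each becomes a sum of $O(\ln(2+R))$ dyadic pieces whose kernels are uniformly bounded in $L^1(\mathbb R)$.

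We apply $\Lambda$ to (5.1), localize to frequency $R$, and use Lemma 4 and (5.3). We put $H$ in $L^1_t$ and the two divergence terms in $L^2_t$. For the latter, the derivative and the factor $\lambda^{-1/2}$ together cost $R\lambda^{-1/2}=\nu^{-1/2}$.

Set $c_R=\min\{R^{1/2},R^{-\delta}\}$. Then $\sum_Rc_R\lesssim1$, and the constants in Lemma 4 satisfy

$$R\lambda^{-\delta}\lesssim\nu^{-\delta}c_R\langle R\rangle^{1-\delta},\qquad R\lambda^{-1/4}=\nu^{-1/4}R^{1/2}.$$

**Step 1: the component $v^3$.** Use (ii) for every term of (5.1). By (6.2),

$$\langle R\rangle^s\|\Lambda v^3_R\|_{L^2L^\infty}\lesssim\nu^{-\delta}c_R\big(1+\nu^{1/6}\langle R\rangle\big)\epsilon.\tag{6.4}$$

Divide by $\langle R\rangle$ and sum. This gives $\|\Lambda v^3\|_{L^2B^{s-1}}\lesssim\nu^{-\delta}\epsilon$, which contains the second half of (1.4). By (6.1) and (2.4), it also gives

$$\nu^{-1/2}\|\Lambda(v^3\phi)\|_{L^2H^{s-1}}\lesssim\nu^{-1/2}\|(v^3,\partial_zv^3)\|_{L^2B^{s-1}}\,E\lesssim\nu^{1/6-\delta}\epsilon.\tag{6.5}$$

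**Step 2: all of $\phi$.** We estimate the terms of (5.1) as follows:

- the initial datum by (iii) and (6.3);
- $\partial_y(v^2\phi)$ by (ii) and (6.2);
- $H$ and $\partial_z(v^3\phi)$ by (i), with (6.2) and (6.5) respectively.

The result is

$$\langle R\rangle^{s-1}\|\Lambda\phi_R\|_{L^2L^\infty}\lesssim\nu^{-\delta}\big(c_R\langle R\rangle+\nu^{-1/12}R^{1/2}\big)\epsilon.\tag{6.6}$$

The first two items give the first summand. The third gives the second, since $\nu^{-1/4}\nu^{1/6}=\nu^{-1/12}$. Dividing by $\langle R\rangle$ and summing, we get

$$\|\Lambda\phi\|_{L^2B^{s-2}}\lesssim\nu^{-1/12-\delta}\epsilon.$$

This completes the proof of (1.4).

**Step 3: the bound on $Q$.** Fix $\delta=1/36$. Apply the product inequality $\|fg\|_{H^r}\lesssim\|f\|_{L^\infty}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{L^\infty}$ to $v\otimes\phi$, $\partial_zv\otimes\phi$ and $v\otimes\partial_z\phi$. By Step 2,

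$$\|\langle\partial_z\rangle(v\otimes\phi)\|_{L^2H^{s+1}}\lesssim\|(\phi,\partial_z\phi)\|_{L^2L^\infty}\,E\lesssim\nu^{-1/6}\epsilon^2.\tag{6.7}$$

For the terms containing $U_0^1$, we use dispersion at low frequencies and dissipation at high frequencies. Split $v=v^\flat+v^\sharp$, where

$$v^\flat=\Big(\sum_{R\le\nu^{-1/9}}v^2_R,\ \sum_{R\le\nu^{-1/6}}v^3_R\Big).$$

Incompressibility gives

$$\nabla v^2=(-\partial_zv^3,\partial_zv^2).\tag{6.8}$$

Hence $\langle R\rangle\|v^2_R\|_{L^\infty}\lesssim\|(\phi_R,\partial_z\phi_R)\|_{L^\infty}$. Sum (6.6) over $R\le\nu^{-1/9}$ and (6.4) over $R\le\nu^{-1/6}$:

$$\|v^\flat\|_{L^2B^s}\lesssim\nu^{-1/36}\big(\nu^{-1/9}+\nu^{-1/12-1/18}+1\big)\epsilon\lesssim\nu^{-1/6}\epsilon.$$

For $v^\sharp$, the frequency cutoffs, (6.8) and (2.4) give

$$
\begin{aligned}
\|v^\sharp\|_{L^2H^s}&\lesssim(\nu^{1/9})^3\|\nabla^2v^2\|_{L^2H^{s+1}}+(\nu^{1/6})^2\|\nabla v^3\|_{L^2H^{s+1}}\\
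&\lesssim\nu^{1/3}\|\nabla\langle\partial_z\rangle\phi\|_{L^2H^{s+1}}\lesssim\nu^{-1/6}\epsilon.
\end{aligned}
$$

Now use (6.1) for $v^\flat$ and the algebra property of $H^s$ for $v^\sharp$:

$$\|vU_0^1\|_{L^2H^s}+\|v\cdot\nabla U_0^1\|_{L^2H^s}\lesssim\nu^{-1/6}\epsilon\,\|U_0^1\|_{L^\infty H^{s+1}}\lesssim\nu^{-1/6}\epsilon^2.$$

Together with (6.7), this proves $Q\lesssim\nu^{-2/3}\epsilon^2$. ∎

## 7. Proof of the theorem

**Local theory.** On bounded time intervals, $\nabla_L\cdot\nabla_L$ is uniformly elliptic. The other linear terms in (2.1) are bounded Fourier multipliers. The nonlinearity is $\mathbb P_t\nabla_L\cdot(U\otimes\Phi)$, and both $\mathcal H$ and $H^s$ are algebras. The usual contraction argument therefore gives a unique local solution in either space. By parabolic smoothing, it lies in every $H^r$ for $t>0$. So the solution continues in $\mathcal H$ as long as its $H^s$ norm stays bounded.

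Let $T$ be less than the maximal time of existence. Then $U\otimes\Phi\in C([0,T];\mathcal H)$. For almost every $\xi$, we use the continuous representative of $t\mapsto\hat\Phi(t,\xi)$ given by Duhamel's formula. Lemma 1, with

$$r_1=0,\qquad r_2=C\nu^{-1/2}e^{T}\langle k,l\rangle\langle\xi\rangle^{s+1}|\widehat{U\otimes\Phi}|,$$

shows that $E(T)<\infty$. The algebra properties show that $Q(T)<\infty$. By dominated convergence, both quantities are continuous in $T$. Moreover $E(0)\lesssim\epsilon$ and $Q(0)=0$.

**Bootstrap.** We may assume $\epsilon>0$ and $\epsilon_0\le1$. By Proposition 3, there is $C_0$ such that

$$E(0)\le C_0\epsilon,\qquad E\le C_0\big(\epsilon+Q+L\nu^{-2/3}E^2\big).$$

Suppose that $E(T)\le4C_0\epsilon$ and $Q(T)\le\epsilon$. If $\epsilon_0$ is small in terms of $\beta,s,C_1$, then Proposition 5 and the last inequality give

$$Q(T)\le C\epsilon_0\epsilon\le\epsilon/2,\qquad E(T)\le C_0(2+16C_0^2\epsilon_0)\epsilon\le3C_0\epsilon.$$

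By continuity, these bounds hold on the whole interval of existence. Since $\|\Phi\|_{L^\infty H^s}\lesssim E$, the solution is global. Estimates (1.2) and (1.3) follow from (2.4). Estimate (1.4) follows from Proposition 5, for every $\delta>0$. ∎

## References

1. J. Bedrossian, P. Germain, N. Masmoudi, *On the stability threshold for the 3D Couette flow in Sobolev regularity*, Ann. of Math. 185 (2017), 541–608.
2. J.-Y. Chemin, N. Lerner, *Flot de champs de vecteurs non lipschitziens et équations de Navier–Stokes*, J. Differential Equations 121 (1995), 314–328.
3. P. Chen, Z. Zhang, *The stability threshold for Boussinesq equations around stratified Couette flow with unequal viscosity and thermal diffusivity on $\mathbb T\times\mathbb R^2$*, arXiv:2609.29916.
4. M. Coti Zelati, A. Del Zotto, K. Widmayer, *Stability of viscous three-dimensional stratified Couette flow via dispersion and mixing*, Comm. Pure Appl. Math. (2026), e70048; arXiv:2402.15312.
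5. T. M. Elgindi, K. Widmayer, *Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems*, SIAM J. Math. Anal. 47 (2015), 4672–4684.
6. W. Huang, Z. Luo, Y. Sun, J. Wu, X. Xu, *Stability for 3D rotating Boussinesq equations near the Couette flow and stratified temperature*, arXiv:2611.00964.
7. N. Knobel, *Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow*, arXiv:2505.23391.
8. M. Li, C. Sun, C. Wang, D. Wei, Z. Zhang, *Transition threshold for the Navier–Stokes–Coriolis system at high Reynolds numbers*, arXiv:2511.21294.
9. D. Wei, Z. Zhang, *Transition threshold for the 3D Couette flow in Sobolev space*, Comm. Pure Appl. Math. 74 (2021), 2398–2479.
10. Y. Yao, *Stability of 3D stratified plane Couette flow: wave-shear coupled lift-up and potential vorticity*, arXiv:2609.33960.
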